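\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathbb P}

\begin{document}

\title[Bundles of speciality two over $\nu$-gonal curves]{Rank two bundles of speciality two over $\nu$-gonal curves: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Flamini and Kim classified the components of the Brill--Noether locus of stable rank $2$ bundles of degree $d$ with at least $d-2g+4$ sections on a general $\nu$-gonal curve of genus $g$, for $3g-5\le d\le 4g-5-2\nu$. We give a short proof of their theorem, in the corrected form in which both components are generically smooth. The two components are the two possibilities for the rank of an evaluation map, and their properties follow from Clifford's theorem and elementary dimension counts. The argument is uniform in $d$ and $\nu$, and it also gives the Segre invariant of a general bundle of the regular component.
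\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth, connected, complex projective curve $C$ of genus $g\ge 3$. The stable bundles of rank $2$ and degree $d$ on $C$ form a smooth variety $U^s_C(2,d)$ of dimension $4g-3$. Those with at least $k$ independent sections form the \emph{Brill--Noether locus} $B^k_d\subseteq U^s_C(2,d)$, a closed determinantal subscheme of \emph{expected dimension}
$$\rho^k_d:=4g-3-k(k+2g-2-d).$$
Thus, in our notation, $B^k_d$ contains only stable bundles. A component of $B^k_d$ is \emph{regular} if it is generically smooth of dimension $\rho^k_d$, and all other components are called \emph{superabundant}. We are concerned with $k=k_2:=d-2g+4$, that is, with the condition $h^1\ge 2$. Here $\rho^{k_2}_d=8g-2d-11$.

Bundles with one section were studied by Sundaram \cite{Su} and Laumon \cite{Lau}. For two sections the basic result is due to Teixidor i Bigas. After Serre duality, it contains the following statement.

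\begin{theorem}[\cite{Te}]\label{thm:Te}
For $2g-3\le d\le 4g-7$, the locus $B^{k_2}_d$ has a component of the expected dimension. It is irreducible when $C$ has general moduli.
\end{theorem}

On a general $\nu$-gonal curve a second component can appear. Choi, Flamini and Kim described the reduced components in \cite{CFK1}, under numerical restrictions. In \cite[Theorem 1.5]{CFK2} they classified all components in the range
\begin{equation}\label{eq:bounds}
\nu\ge 3,\qquad 3g-5\le d\le 4g-5-2\nu .
\end{equation}
Their later paper \cite{CFK3} treats $2g-2\le d\le 4g-4$ and corrects one assertion of \cite{CFK2} (see Remark \ref{rem:intro}(i)). Our purpose is to give a short proof of \cite[Theorem 1.5]{CFK2}, so corrected. In the statement, $s(\Ff)$ is the Segre invariant, recalled in \S\,\ref{S:pre}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:bounds}. Let $C$ be a general $\nu$-gonal curve of genus $g$, and let $|A|$ be its $g^1_\nu$. Then $B^{k_2}_d$ has exactly two irreducible components, $B_{\rm reg}$ and $B_{\rm sup}$.
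\begin{enumerate}
\item[(i)] $B_{\rm reg}$ is regular and uniruled. Its general member is an extension
\begin{equation}\label{eq:reg}
0\to\omega_C(-D)\to\Ff\to\omega_C(-p)\to 0
\end{equation}
with $(p,D)\in C\times C^{(4g-5-d)}$ general. No quotient line bundle of $\Ff$ has smaller degree than $\omega_C(-p)$, so $s(\Ff)=4g-6-d$.

\item[(ii)] $B_{\rm sup}$ is generically smooth of dimension $6g-d-2\nu-6$. This exceeds $\rho^{k_2}_d$, so that $B_{\rm sup}$ is superabundant, except for $(\nu,d)=(\frac g2,3g-5)$, where it equals $\rho^{k_2}_d$. The component is ruled, being birational to $\Pic^0(C)\times\Pp^{5g-6-d-2\nu}$. Its general member is an extension
\begin{equation}\label{eq:sup}
0\to N\to\Ff\to\omega_C\otimes A^{-1}\to 0
\end{equation}
with $N\in\Pic^{d-2g+2+\nu}(C)$ general. No quotient line bundle of $\Ff$ has smaller degree than $\omega_C\otimes A^{-1}$, so $s(\Ff)=4g-4-d-2\nu$.
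\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:intro}
(i) According to \cite[Theorem 1.5]{CFK2}, $B_{\rm sup}$ is non-reduced for $d=3g-5$ and $d=3g-4$, and hence superabundant even when $(\nu,d)=(\frac g2,3g-5)$. This is false. The non-reducedness was withdrawn in the introduction of \cite{CFK3}, and Remark \ref{rem:error} locates the error. Every other assertion of \cite[Theorem 1.5]{CFK2} is contained in Theorem \ref{thm:main}. Part (i) is slightly stronger, since in \cite{CFK2} the minimality of $\omega_C(-p)$ is asserted only among \emph{special} quotients.

(ii) The method of \cite{CFK1,CFK2,CFK3} is to present the general bundle of an unknown component as an extension of line bundles, and to go through their possible degrees and specialities. In \cite{CFK2} this requires a lemma of Laumon to exclude $h^1\ge3$, the results of \cite{CF} on degeneracy loci in extension spaces, Martens' theorem, a specialization of extensions, and a case analysis partly carried out in \cite{CFK1}. We use none of these, nor Theorem \ref{thm:Te}.

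We start instead from the fact that $\omega_C\otimes\Ff^*$ contains either $\Oc_C^{\oplus2}$ or $A$. Each alternative defines an irreducible set, so there are no further candidates to exclude. In the first case the general bundle is given by a finite set of points of $C\times\Pp^1$. Its stability, the sequence \eqref{eq:reg} and the minimality of $\omega_C(-p)$ all come from counting how many of these points lie on the graph of a map $C\to\Pp^1$. In the second case, one lifting criterion gives stability, ruledness and generic smoothness.

(iii) The ingredients are classical. Separating bundles by the rank of the subsheaf generated by two sections is a standard device, which underlies \cite{Te}. The parameters of \S\,\ref{ss:reg} go back to Tyurin \cite{Ty}. General elementary transformations are a familiar way of raising Segre invariants (see e.g.\ \cite[\S\,3]{LNe}). The irreducibility proved in Proposition \ref{prop:sup} is, after a twist, a case of the results of \cite{Su,Lau}. The count in Lemma \ref{lem:sup}(a) is that of Lange and Narasimhan \cite{LN}. The birational model of $B_{\rm sup}$ is the one used in \cite{CFK1,CFK2}.
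\end{remark}

We use additive notation for line bundles when convenient. Subbundles are saturated subsheaves, and $\Pp(V)$ is the space of lines in $V$.

\section{Preliminaries}\label{S:pre}

The \emph{Segre invariant} of a rank $2$ bundle $E$ is $s(E)=\deg E-2\max\deg L$, where $L$ ranges over the line subbundles of $E$. It is unchanged by dualizing or twisting $E$, and $E$ is stable exactly when $s(E)>0$.

We need two standard consequences of the determinantal structure of $B^k_n$, for $k\ge1$ and $n\le 2g-2$ (see \cite{GT}). First, every component has dimension at least $\rho^k_n$. Second, at a point $E$ with $h^0(E)=k$,
\begin{equation}\label{eq:tangent}
\dim T_EB^k_n=\rho^k_n+\dim\ker\mu_E,
\end{equation}
where $\mu_E\colon H^0(E)\otimes H^0(\omega_C\otimes E^*)\to H^0(E\otimes\omega_C\otimes E^*)$ is the Petri map.

The generality of $C$ enters only through the following facts on line bundles, both of which are also used in \cite{CFK2}.

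\begin{theorem}\label{thm:rank1}
Let $C$ be a general $\nu$-gonal curve of genus $g\ge2\nu$, with $\nu\ge3$, and let $|A|$ be its complete base point free $g^1_\nu$.
\begin{enumerate}
\item[(a)] {\rm (\cite[Theorem 2.6]{AC})} If $L$ is a line bundle with $h^0(L)\ge2$ and $2\deg L\le g$, then $h^0(L-A)>0$.
\item[(b)] {\rm (\cite{Ba})} $h^0(2A)=3$.
\end{enumerate}
\end{theorem}

Finally, we use Clifford's theorem in the form $h^0(L)\le\frac12\deg L+1$ for $0\le\deg L\le2g-2$.

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

Put $e:=4g-4-d$ and $t:=e-2\nu$. Then \eqref{eq:bounds} gives
\begin{equation}\label{eq:e}
7\le 2\nu+1\le e\le g+1,\qquad\text{hence}\qquad g\ge2\nu\quad\text{and}\quad 1\le t\le g-5 .
\end{equation}
By Serre duality, $\Ff\mapsto E:=\omega_C\otimes\Ff^*$ is an isomorphism of schemes from $B^{k_2}_d$ to $B:=B^2_e$. It takes quotient line bundles of minimal degree to line subbundles of maximal degree. We work with $B$ throughout. The two dimensions in Theorem \ref{thm:main} become
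$$\rho^{k_2}_d=\rho^2_e=2e-3,\qquad 6g-d-2\nu-6=2g-2+t .$$

\subsection{Components via the evaluation map}\label{ss:ev}

Define
\begin{align*}
X&:=\{E\in U^s_C(2,e)\mid \text{there is an injection of sheaves }\Oc_C^{\oplus2}\to E\},\\
Y&:=\{E\in U^s_C(2,e)\mid \text{there is an injection of sheaves }A\to E\}.
\end{align*}
Twisting by $A^{-1}$ identifies $Y$ with $B^1_t$. In particular, $Y$ is closed.

\begin{lemma}\label{lem:ev}
As a set, $B=X\cup Y$. If $E\in B$ and $h^0(E)=2$, then
$$\dim T_EB=\begin{cases}2e-3&\text{for }E\in X,\\ (2g-2+t)+h^0(E\otimes A)-3&\text{for }E\in Y.\end{cases}$$
\end{lemma}

\begin{proof}
Clearly $X\cup Y\subseteq B$. If $E\in B\setminus X$, two independent sections of $E$ lie in a line subbundle $L$. Stability gives $2\deg L\le e-1\le g$. By Theorem \ref{thm:rank1}(a), $A$ injects into $L$, so $E\in Y$.

The Petri map is obtained from $\ev\colon H^0(E)\otimes\Oc_C\to E$ by tensoring with $\omega_C\otimes E^*$ and taking sections. Hence
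$$\ker\mu_E=H^0(\ker(\ev)\otimes\omega_C\otimes E^*).$$
Suppose $h^0(E)=2$. For $E\in X$ we have $\ker(\ev)=0$. For $E\in Y$ the map $\ev$ factors as $H^0(A)\otimes\Oc_C\twoheadrightarrow A\hookrightarrow E$, so $\ker(\ev)=A^{-1}$ and
$$\dim\ker\mu_E=h^1(E\otimes A)=h^0(E\otimes A)-(e+2\nu+2-2g).$$
Both formulas now follow from \eqref{eq:tangent}.
\end{proof}

\subsection{The regular component $B_{\rm reg}$}\label{ss:reg}

Let $\Omega\subset(C\times\Pp^1)^e$ be the open set of sequences $x=(p_i,\lambda_i)_{1\le i\le e}$ with the $p_i$ distinct. We regard each $\lambda_i$ as a line in $\mathbb C^2$. Let
$$\Oc_C^{\oplus2}\subset E_x\subset\Oc_C(p_1+\dots+p_e)^{\oplus2}$$
be the sheaf of sections whose polar part at each $p_i$ lies in $\lambda_i$. It is a rank $2$ bundle with determinant $\Oc_C(p_1+\dots+p_e)$.

\begin{lemma}\label{lem:reg}
For general $x\in\Omega$, every line subbundle of $E_x$ has degree at most $1$. In particular, $E_x$ is stable and lies in $X\setminus Y$. Moreover $h^0(E_x)=2$, and there is an exact sequence
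\begin{equation}\label{eq:regE}
0\to\Oc_C(p_1)\to E_x\to\Oc_C(p_2+\dots+p_e)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The line subbundles of $\Oc_C^{\oplus2}$ are the pull-backs $f^*\Oc_{\Pp^1}(-1)$, where $f\colon C\to\Pp^1$ is a morphism, possibly constant. The line subbundles of $E_x$ are their saturations $L_f$. A local generator of $f^*\Oc_{\Pp^1}(-1)$ at $p_i$, divided by a local parameter, lies in $E_x$ exactly when $f(p_i)=\lambda_i$. Therefore
\begin{equation}\label{eq:Lf}
L_f=f^*\Oc_{\Pp^1}(-1)\otimes\Oc_C\Big(\sum_{f(p_i)=\lambda_i}p_i\Big).
\end{equation}

Suppose that $\deg L_f\ge2$, and put $n:=\deg f\ge0$. Then $f(p_i)=\lambda_i$ for at least $n+2$ indices, so $n\le e-2\le g-1$. The quasi-projective scheme $\Mor_n(C,\Pp^1)$ of maps of degree $n$ has tangent space $H^0(f^*T_{\Pp^1})$ at $f$. Since $\deg f^*T_{\Pp^1}=2n\le2g-2$, Clifford's theorem gives
$$\dim\Mor_n(C,\Pp^1)\le n+1 .$$
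Thus the pairs $(f,x)$ with $f(p_i)=\lambda_i$ for $n+2$ given indices form a family of dimension at most
$$(n+1)+2e-(n+2)<2e=\dim\Omega .$$
There are finitely many choices for $n$ and for the indices, so a general $x$ admits no such $f$. This proves the first assertion. The second follows because $1<e/2$ and $1<\nu$.

For general $x$ the $\lambda_i$ are distinct. By \eqref{eq:Lf}, the constant map with value $\lambda_1$ then gives the subbundle $\Oc_C(p_1)$, and taking determinants gives \eqref{eq:regE}. The effective divisor $p_2+\dots+p_e$ is general of degree $e-1\le g$, so it has $h^0=1$. Hence $h^0(E_x)\le2$, and equality holds because $\Oc_C^{\oplus2}\subset E_x$.
\end{proof}

\begin{proposition}\label{prop:reg}
The closure $\overline X$ is a regular, uniruled component of $B$, not contained in $Y$. Its general member is $E_x$, with $x\in\Omega$ general.
\end{proposition}

\begin{proof}
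Consider chains of rank $2$ bundles
$$\Oc_C^{\oplus2}=E_0\subset E_1\subset\dots\subset E_e$$
whose successive quotients have length one. Given $E_i$, choosing $E_{i+1}$ amounts to choosing a point of $C$ and a line in the fibre of $E_i$ at that point. So, if $T_i$ parametrizes the chains $E_0\subset\dots\subset E_i$, then $T_0$ is a point and $T_{i+1}$ is the projectivization of the tautological rank $2$ bundle on $T_i\times C$. It follows that $T_e$ is irreducible. The open subset of $T_e$ where the $e$ points are distinct is $\Omega$.

Every $E\in X$ is the last term of such a chain, as one sees from a composition series of $E/\Oc_C^{\oplus2}$. Thus $X$ is the image of the open subset of $T_e$ where $E_e$ is stable, which is non-empty by Lemma \ref{lem:reg}. Hence $\overline X$ is irreducible, and $x\mapsto E_x$ is a dominant rational map $\Omega\dashrightarrow\overline X$.

We have $B=\overline X\cup Y$ with $Y$ closed, and $\overline X\not\subseteq Y$ by Lemma \ref{lem:reg}. So $\overline X$ is a component of $B$, and $\dim\overline X\ge2e-3$. On the other hand, $\dim T_{E_x}B=2e-3$ for general $x$, by Lemmas \ref{lem:ev} and \ref{lem:reg}. Therefore $\overline X$ is regular.

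Finally, $\dim\overline X=2e-3>e$. The map $\Omega\dashrightarrow\overline X$ is therefore non-constant on a general fibre $(\Pp^1)^e$ of $\Omega\to C^e$. The images of these fibres are unirational, have positive dimension and cover a dense subset of $\overline X$. So $\overline X$ is uniruled.
\end{proof}

\subsection{The superabundant component $B_{\rm sup}$}\label{ss:sup}

For each integer $b$ with $0\le 2b<t$, let $P_b$ be the space of triples $(Z,M,[u])$ with
$$Z\in C^{(b)},\qquad M\in\Pic^{e-\nu-b}(C),\qquad [u]\in\Pp\big(\Ext^1(M,A(Z))\big).$$
Since $\deg(A+Z-M)=2b-t<0$, these extension spaces have constant dimension $g-1+t-2b$. So $P_b$ is the projectivization of a vector bundle on $C^{(b)}\times\Pic^{e-\nu-b}(C)$, it carries a tautological family of extensions, and
\begin{equation}\label{eq:Pb}
\dim P_b=b+g+(g-2+t-2b)=2g-2+t-b .
\end{equation}
A point $(M,[u])$ of $P_0$ defines an extension
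\begin{equation}\label{eq:supE}
0\to A\to E_u\to M\to0 .
\end{equation}

\begin{lemma}\label{lem:sup}
For a general point $(M,[u])$ of $P_0$:
\begin{enumerate}
\item[(a)] $A$ is the only line subbundle of $E_u$ of degree at least $\nu$; in particular $s(E_u)=t>0$ and $E_u\in Y$;
\item[(b)] $h^0(E_u)=2$ and $h^0(E_u\otimes A)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are constructible, so it is enough to fix a general $M$ and to check them for general $u$ in
$$V:=\Ext^1(M,A)=H^1(A-M),\qquad \dim V=g-1+t .$$
Let $\Delta\ge0$ be a divisor. The inclusion $M(-\Delta)\to M$ lifts to $E_u$ exactly when the pulled-back extension splits, that is, when $u$ lies in
$$V_\Delta:=\ker\big(H^1(A-M)\to H^1(A-M+\Delta)\big).$$
Since $h^0(A-M)=0$, the cohomology sequence of the inclusion $A-M\subseteq A-M+\Delta$ gives
\begin{equation}\label{eq:V}
\dim V_\Delta=\deg\Delta-h^0(A-M+\Delta).
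\end{equation}

(a) Any other line subbundle of degree at least $\nu$ maps non-trivially to $M$. It is therefore a lift of some $M(-\Delta)$ with $\deg\Delta\le t$. Such divisors depend on at most $t$ parameters. By \eqref{eq:V}, the corresponding spaces $V_\Delta$ sweep out a set of dimension at most $2t<g-1+t$, which a general $u$ avoids.

(b) The line bundles $M$ and $M+A$ are general of degrees $e-\nu<g$ and $e\le g+1$. Hence $h^0(M)=0$, which gives $h^0(E_u)=2$, and $h^0(M+A)\le2$.

A section of $E_u\otimes A$ outside $H^0(2A)$ is a map $A^{-1}\to E_u$ whose composite with $E_u\to M$ is non-zero. It is therefore a lift of some $M(-\Delta)$ with $\Delta\in|M+A|$. For such $\Delta$ we have $A-M+\Delta\sim2A$, so $\dim V_\Delta=e-3$ by \eqref{eq:V} and Theorem \ref{thm:rank1}(b). The system $|M+A|$ is empty or has dimension at most $1$. So these spaces sweep out a set of dimension at most $e-2\le g-1<\dim V$. For general $u$ we conclude that $H^0(E_u\otimes A)=H^0(2A)$, which has dimension $3$.
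\end{proof}

\begin{proposition}\label{prop:sup}
The locus $Y$ is irreducible of dimension $2g-2+t$, and $(M,[u])\mapsto E_u$ is a birational map $P_0\dashrightarrow Y$. For general $E\in Y$ one has $\dim T_EB=\dim Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sup}(a), $Y$ is non-empty. Since $Y\cong B^1_t$, each of its components has dimension at least $\rho^1_t=2g-2+t$.

For $E\in Y$, the saturation of $A$ in $E$ is $A(Z)$ for some effective divisor $Z$, say of degree $b$. As $E$ is stable, $2b<t$ and the resulting extension does not split. So $Y$ is the union of the images of the stable loci of the finitely many $P_b$. By \eqref{eq:Pb}, those with $b>0$ are too small to be dense in a component. Hence $Y$ is the closure of the image of $P_0$, and it is irreducible of dimension $2g-2+t$.

On a dense open subset of $P_0$, Lemma \ref{lem:sup}(a) shows that $E_u$ determines its subbundle $A$. It therefore determines the quotient $M$, and the class $u$ up to a scalar. Thus $P_0\dashrightarrow Y$ is generically injective, hence birational. The last assertion follows from Lemmas \ref{lem:ev} and \ref{lem:sup}(b).
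\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $B$ is the union of the irreducible closed sets $\overline X$ and $Y$, and that $\overline X\not\subseteq Y$. By \eqref{eq:e},
$$\dim Y-\dim\overline X=(g+1-e)+(g-2\nu)\ge0,$$
with equality exactly when $e=g+1$ and $g=2\nu$, that is, when $(\nu,d)=(\frac g2,3g-5)$. It follows that $Y\not\subseteq\overline X$. So $\overline X$ and $Y$ are the two components of $B$, and by Proposition \ref{prop:sup} the scheme $B$ is smooth at a general point of $Y$.

Let $B_{\rm reg}$ and $B_{\rm sup}$ be their images under $E\mapsto\omega_C\otimes E^*$. The sequence \eqref{eq:regE} becomes \eqref{eq:reg}, with $p=p_1$ and $D=p_2+\dots+p_e$. Part (i) now follows from Lemma \ref{lem:reg} and Proposition \ref{prop:reg}. The sequence \eqref{eq:supE} becomes \eqref{eq:sup}, with $N=\omega_C\otimes M^{-1}$, and $P_0$ is birational to $\Pic^0(C)\times\Pp^{g-2+t}$. Part (ii) follows from Lemma \ref{lem:sup}(a) and Proposition \ref{prop:sup}.
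\end{proof}

\begin{remark}\label{rem:error}
For general $\Ff\in B_{\rm sup}$, the proof of Lemma \ref{lem:ev} identifies the kernel of the Petri map with $H^0(\Ff\otimes A^{-1})$. By \eqref{eq:sup}, this space lies in an exact sequence
$$0\to H^0(N-A)\to H^0(\Ff\otimes A^{-1})\to H^0(\omega_C-2A)\xrightarrow{\ \partial\ }H^1(N-A).$$
In \cite[Claim 3.13]{CFK2} the kernel is taken to be $H^0(N-A)\oplus H^0(\omega_C-2A)$, which amounts to $\partial=0$. This is correct for $d\ge3g-3$, where $H^1(N-A)=0$. For $d=3g-4$ and $d=3g-5$, however, $H^1(N-A)$ has dimension $1$ and $2$ respectively. The transpose of $\partial$ is the coboundary map $H^0(M+A)\to H^1(2A)$, which is injective by Lemma \ref{lem:sup}(b). So $\partial$ is surjective, and its rank is exactly the excess tangent dimension reported in \cite{CFK2}.
\end{remark}

\end{document}
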